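\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\St}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\Ls}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ih}{\hat I}

\begin{document}
\title{Capacity-Achieving Polynomial-Time Codes for Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an arbitrarily varying channel, a jammer with a limited budget picks the channel state at every time. Csisz\'ar and Narayan found the capacity in 1988, using random codes with exponential-time decoding. We give an explicit scheme, with private randomness at the encoder, that is {\em capacity-achieving} and runs in polynomial time. Earlier efficient schemes reach capacity only on special classes of channels. Ours applies to every finite-alphabet channel, with input and state constraints, for which the Csisz\'ar--Narayan formula holds. Its main ingredient is incremental freezing, a technique from rateless polar coding. On the bit-flipping channel, the same code achieves the rate $1-H_2(p)$ even when the jammer watches the transmission with a delay of only $O(\log n)$ bits.
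\end{abstract}

\section{Introduction}

Interference is often produced by another party, who need not follow any statistical model. The {\em arbitrarily varying channel} (AVC) \cite{BBT} describes this situation by letting a jammer choose the state sequence, subject to a budget. If the transmitter and the receiver share a secret key, they can permute the transmitted symbols so that the jamming looks like ordinary noise. Without a key the jammer has a second weapon: it can imitate the transmitter, so that the receiver cannot tell which of two messages is the real one.

The capacity without a key was found by Csisz\'ar and Narayan \cite{CN}, following work of Ahlswede \cite{Ahl}. Their decoder compares all pairs of codewords in a random codebook. Whether the same rates can be reached efficiently has, to our knowledge, remained open for general channels. Guruswami and Smith \cite{GS} reached them for additive channels. Dey, Jaggi, Langberg, Sarwate and Zhang \cite{DJLSZ} gave polynomial-time codes under a stronger condition, called strong Dobrushin--Stambler nonsymmetrizability, with rates that match capacity for a number of channels.

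In this paper we give polynomial-time codes that achieve the Csisz\'ar--Narayan capacity with no additional condition on the channel. As in \cite{GS,DJLSZ}, the encoder uses private randomness and nothing secret is shared with the receiver.

Ordinary concatenation does not work, because the jammer can spread its budget over the inner blocks unevenly and so no single inner rate is right. The remedy of \cite{GS} is to permute the symbols and to hide the permutation in a few control blocks. On a general channel, however, the jammer may be able to forge a few control blocks at little cost. The real message and a forged one then have to be told apart using the whole transmission.

We take a different route, based on the {\em incremental freezing} of Li, Tse, Chen and Shen \cite{LTCS} (see also \cite{HHM}). Each block is loaded with more information than it can probably deliver. Symbols recovered from other blocks are then frozen, until the rate of what remains fits the quality of the block. We overlap the layers in a staircase, as in the universal polar codes of Hassani and Urbanke \cite{HU}, and each block draws its place in the staircase at random. The blocks are then independent given the message, and {\em any} set of blocks that carries enough mutual information yields a short list containing the message.

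This rateless property also removes the forgeries. The receiver leaves out one group of blocks at a time, as in cross-validation, and keeps only the messages that appear in every resulting list. Each survivor was found without looking at any given group, so that group is a fair test of it. Adding up the tests over all groups forces the jammer to pay for imitating the entire transmission, which it cannot afford. The general plan of list decoding followed by a test is known from \cite{Lan,CJL}.

Section \ref{sec:main} describes the scheme and proves that it achieves capacity. It also extends the result to a jammer that watches the transmission. Section \ref{sec:cost} accounts for the running time, and Section \ref{sec:con} concludes.

\section{Rateless Codes Against a Jammer}
\label{sec:main}

\subsection{Arbitrarily Varying Channel Basics}

An AVC is a memoryless channel $W(y|x,s)$ with finite alphabets $\X,\St,\Y$. Inputs and states have nonnegative costs $g(x)$ and $\ell(s)$, each with minimum zero, and budgets $\Gamma,\Lambda>0$. Every transmitted word must satisfy $\sum_i g(x_i)\le n\Gamma$. The jammer knows the code and the message, but not the encoder's coins, and picks states with $\sum_i\ell(s_i)\le n\Lambda$. The error probability is the maximum over messages and such state sequences. Logarithms are to base $2$.

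For a distribution $Q$ on $\St$, let $W_Q=\sum_sQ(s)W(\cdot|\cdot,s)$. Write $g(P)$ and $\ell(Q)$ for expected costs, and put
$$I(P,\Lambda)=\min_{\ell(Q)\le\Lambda}I(P,W_Q).$$
A channel $U$ from $\X$ to $\St$ {\em symmetrizes} $W$ if $\sum_sW(y|x,s)U(s|x')$ is symmetric in $x$ and $x'$ for every $y$. Let $\Lambda_0(P)$ be the minimum of $\sum_{x,s}P(x)U(s|x)\ell(s)$ over such $U$, and $\infty$ if there is none. Let $\Lambda^*=\max_{g(P)\le\Gamma}\Lambda_0(P)$. It is shown in \cite{CN} that the capacity is zero if $\Lambda^*<\Lambda$, and that if $\Lambda^*>\Lambda$ it equals
$$C=\max\{I(P,\Lambda):\ g(P)\le\Gamma,\ \Lambda_0(P)\ge\Lambda\}.$$

\begin{theorem}\label{thm:main}
Suppose $\Lambda^*>\Lambda$ and $0<R<C$. For all large $n$ there is a code of length $n$, rate at least $R$ and error probability $2^{-\Omega(n/\log n)}$. It can be constructed and decoded in deterministic polynomial time, and encoded in randomized polynomial time.
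\end{theorem}

The converse in \cite{CN} is stated for deterministic encoders, but its argument also covers ours. Take a uniform message and cover the input types by finitely many small cells. Condition on the type of the codeword lying in the most likely cell, near some $P$. This multiplies the error probability by at most a constant. If $\Lambda_0(P)<\Lambda$, the jammer can pass an independent copy of the codeword through $U$ and cause an error with probability about $1/2$. Otherwise, i.i.d.\ jamming and Fano's inequality bound the rate by $I(P,\Lambda)$, up to a term that vanishes with the cell size.

The function $\Lambda_0$ is concave and continuous, or identically infinite, and $I(P,\Lambda)$ is continuous. We can therefore fix a rational $P$ of full support with
$$g(P)\le\Gamma,\qquad \Lambda_0(P)>\Lambda,\qquad I(P,\Lambda)>R.$$
The strict inequalities survive a small increase of $\Lambda$. So we may pad with $o(n)$ inputs of cost zero, and assume that $n$ is a multiple of the inner block length. Fix a rational $\eps>0$ with $I(P,\Lambda)\ge R+10\eps$.

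The condition $\Lambda_0(P)>\Lambda$ has a dual form, which gives an additive test between two codewords.

\begin{lemma}\label{lem:dual}
There are functions $\tau(x,x',y)=-\tau(x',x,y)$ and $\mu(x')$ such that $\bar\mu:=\sum_{x'}P(x')\mu(x')>\Lambda$ and, for all $x'$ and $s$,
\begin{equation}\label{eq:dual}
\sum_{x,y}P(x)W(y|x,s)\tau(x,x',y)\ \ge\ \mu(x')-\ell(s).
\end{equation}
\end{lemma}

\begin{proof}
For a channel $U$ and an antisymmetric $\tau$, let
$$\Phi(U,\tau)=\sum_{x',s}P(x')U(s|x')\Big[\ell(s)+\sum_{x,y}P(x)W(y|x,s)\tau(x,x',y)\Big].$$
If $U$ symmetrizes $W$, the part involving $\tau$ is zero. Otherwise, since $P$ has full support, it is a nonzero linear function of $\tau$. Hence $\min_U\sup_\tau\Phi=\Lambda_0(P)$. The function $\Phi$ is affine in each argument, and $U$ ranges over a compact convex set. By the minimax theorem some $\tau$, which we may take rational, has $\min_U\Phi(U,\tau)>\Lambda$. Let $\mu(x')$ be the minimum of the bracket over $s$.
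\end{proof}

We write $\sigma=\bar\mu-\Lambda$ and $\|\tau\|=\max|\tau|$.

\subsection{Nesting Property of the Inner Code}

The scheme of \cite{LTCS} relies on the nested information sets of polar codes, which require channels ordered by degradation. The channels $W_Q$ need not be ordered. We obtain nesting instead from a short codebook that is decoded by empirical mutual information, denoted $\Ih$.

We first fix the constants, in the following order.
\begin{enumerate}
\item The number of layers is $J=\lceil\eps^{-1}\log|\X|\rceil$.
\item The number of message pieces is $T$. With $T'=T+J-1$, we take $T$ so large that $T/T'\ge(R+\eps)/(R+2\eps)$ and
$$\rho:=\frac{R+2\eps}{\eps T'}\ <\ \alpha:=\frac{R+3\eps}{\eps T'}\ <\ 1.$$
\item The tolerance $\eta>0$ satisfies $\eta\le\eps/4$ and $\|\tau\|\sqrt{2\eta}\le\sigma/8$. It is also so small that moving a distribution on $\X\times\Y$ by $2\sqrt\eta$ in $L_1$ changes its mutual information by at most $\eps$.
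\item The inner list size is an integer $L>2A/\eta$, where $A=\log|\Y|+\log|\St|+2(J+1)\eps+1$.
\item The folding parameter is an integer $f\ge\max\{16\eps/\eta,\ 512\eps\|\tau\|^2/\sigma^2\}$, large enough for the outer code of the next subsection.
\end{enumerate}
Given $n$, take a prime $q\in[n^2,2n^2]$. Let $b$ be the least integer with $\eps b\ge f\log q$ for which $P$ is a type of length $b$. There are $N=n/b$ blocks, so $b=\Theta(\log n)$ and $N=\Theta(n/\log n)$. All $o(1)$ terms refer to $n\to\infty$ and are uniform in the message, the block and the states.

Let $\T\subset\X^b$ be the set of words of type $P$. The inner code assigns a word
$$\varphi(c,\kappa,z,r;\,v_1,\dots,v_J)\in\T$$
to each {\em header} $(c,\kappa,z,r)$ and each choice of {\em layers} $v_1,\dots,v_J\in\F_q^f$. Here $c\in\{2-J,\dots,T\}$, $\kappa,z\in\F_q$ and $r\in\{1,\dots,q^2\}$. Each layer takes at most $2^{\eps b}$ values, and for large $n$ so does the header. Fixing everything except $r$ gives a {\em cell} $w$, whose $q^2$ words we write as $\varphi(w,r)$.

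\begin{lemma}\label{lem:inner}
For large $n$, an inner code with the following two properties can be found in time $n^{O(1)}$.
\begin{enumerate}
\item[(a)] Fix $y\in\Y^b$, $1\le d\le J$ and the layers $v_{d+1},\dots,v_J$. Fewer than $L$ choices of the header and $v_1,\dots,v_d$ give a word $x$ with $\Ih(x;y)\ge(d+2)\eps$.
\item[(b)] Fix $s\in\St^b$ and distinct cells $w,w'$. Fewer than $L$ values of $r$ satisfy $\Ih(\varphi(w,r);\varphi(w',r'),s)>\eta$ for some $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the indices of $\varphi$ by distinct elements of a field of size $2^a\ge|\T|$, with $a=O(b)$. Evaluate a random polynomial of degree less than $2L$ at these elements, and map the field onto $\T$ as evenly as possible. The resulting words are $2L$-wise independent, and each takes any given value with probability at most $2/|\T|$. By counting types \cite{CK}, each such word $X$ satisfies
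\begin{equation}\label{eq:types}
\Pr\{\Ih(X;\xi)\ge t\}\le2^{-tb+o(b)}
\end{equation}
for every $t$ and every fixed word $\xi$ over a fixed finite alphabet.

In (a) there are at most $2^{(d+1)\eps b}$ choices. By (\ref{eq:types}), the probability that some $L$ of them all pass is at most $(2^{-\eps b+o(b)})^L\le2^{-L\eta b/2}$.

A violation of (b) is witnessed by $L$ pairs $(r_i,r_i')$ with the $r_i$ distinct. Condition on the words $\varphi(w',r_i')$ and apply (\ref{eq:types}). Since $q^4\le2^{4\eps b/f}\le2^{\eta b/4}$, a violation has probability at most $(q^42^{-\eta b+o(b)})^L\le2^{-L\eta b/2}$.

Together, (a) and (b) have at most $2^{Ab}$ instances, and $L\eta/2>A$. So some polynomial satisfies all of them. There are $2^{O(b)}=n^{O(1)}$ polynomials, and each can be checked in time $2^{O(b)}$.
\end{proof}

Part (a) is the nesting property. Each additional frozen layer lowers by $\eps$ the mutual information needed to list the remaining ones, whatever the channel is. Part (b) is in the style of the codebook lemma of \cite{CN}. It says that a word drawn from one cell looks independent of the states and of all words of another cell.

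\subsection{A Rateless Scheme: Basic Version}

The outer code is a folded Reed--Solomon code, for which we use the following result \cite{GR,GW}. Fix $0<\rho<\alpha<1$ and an integer $L'$. For every sufficiently large constant $f$, all large $N$ and every prime $q>fN$, the code maps $\lfloor\rho fN\rfloor$ symbols of $\F_q$ to a word $u\in(\F_q^f)^N$ and is {\em list recoverable}. That is, given sets $S_1,\dots,S_N$ of size at most $L'$, only $q^{O(1)}$ codewords satisfy $u_\beta\in S_\beta$ for at least $\alpha N$ positions $\beta$, and they can be found in time $q^{O(1)}$. We take $L'=JL$, which does not depend on $f$.

The message $m$ consists of $T$ pieces of $\lfloor\rho fN\rfloor$ symbols each. The rate is therefore $T\rho\eps(1-o(1))\ge(R+\eps)(1-o(1))$, which exceeds $R$ for large $n$. Let $u^{(t)}$ be the outer codeword of piece $t$, and set $u^{(t)}=0$ for $t\notin\{1,\dots,T\}$. We also read the symbols of $m$ as the coefficients of a polynomial $m(\cdot)$ over $\F_q$, of degree less than $n$.

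For each block $\beta$, the encoder draws $c,\kappa,r$ uniformly and independently, and sends
\begin{equation}\label{eq:enc}
x_\beta=\varphi\big(c,\kappa,m(\kappa),r;\ u^{(c)}_\beta,u^{(c+1)}_\beta,\dots,u^{(c+J-1)}_\beta\big).
\end{equation}
Every block has type $P$, so the input constraint holds. Let $\C_\beta(m)$ be the set of words that (\ref{eq:enc}) can produce. It is a union of $T'q$ cells and has at most $q^4$ words.

Let $s_\beta$ and $y_\beta$ be the states and the output of block $\beta$. Let $Q_\beta$ be the type of $s_\beta$, and put $I_\beta=I(P,W_{Q_\beta})$. Mutual information is convex in the channel, so every admissible state sequence satisfies
\begin{equation}\label{eq:total}
\sum_{\beta=1}^N I_\beta\ \ge\ N\,I(P,\Lambda)\ \ge\ N(R+10\eps).
\end{equation}

For any set $B$ of blocks, the receiver computes a list $\Ls(B)$ by decoding the pieces backward, from $t=T$ to $t=1$. Suppose it holds a candidate for the pieces after $t$. For each $\beta\in B$ and each $d=1,\dots,J$, it freezes
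$$v_{d+i}=u_\beta^{(t+i)},\qquad i=1,\dots,J-d,$$
to the values given by the candidate. It then finds all choices of header and $v_1,\dots,v_d$ that pass the test of Lemma \ref{lem:inner}(a) on $y_\beta$, and puts their symbols $v_d$ into $S_\beta$. Thus $|S_\beta|\le JL$. For $\beta\notin B$ it takes $S_\beta$ empty. The candidate is extended by each piece that list recovery returns.

After $T$ rounds there are at most $n^{O(1)}$ candidates, and they form $\Ls(B)$. This list depends only on the outputs of the blocks in $B$.

\subsection{An Example}

Take $J=2$ and ignore the small losses. Say that a block has depth $d$ if it can deliver $d$ unfrozen layers. One jammer leaves every block with depth $1$. Another leaves half of the blocks with depth $2$ and destroys the rest. Both leave one symbol per block on average.

Suppose each layer had its own outer code. Against the first jammer, the layer that is decoded first can carry nothing. Against the second, the other layer can have rate at most $1/2$. Half of the available information is lost.

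With the random offset $c$, each piece sits in each layer of a given block with probability $1/(T+1)$. Under either jammer, about $N/(T+1)$ blocks deliver it. The $T$ pieces together carry $T/(T+1)$ symbols per block, and the loss vanishes as $T$ grows.

\subsection{Incremental Freezing}

We now show that the same happens for every jammer. We start with a single block.

\begin{lemma}\label{lem:block}
Fix $m$, $\beta$, $s_\beta$ and the offset $c$. The following probabilities are over $\kappa$, $r$ and the channel noise.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$, $\Ih(x_\beta;y_\beta)\ge I_\beta-\eps$.
\item[(b)] For each fixed $m'\ne m$, with probability $1-o(1)$, $\Ih(x_\beta;x',s_\beta)\le\eta$ for all $x'\in\C_\beta(m')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), we have $m(\kappa)\ne m'(\kappa)$ except with probability $n/q$. In that case the transmitted cell differs from all $T'q$ cells of $\C_\beta(m')$. By Lemma \ref{lem:inner}(b), at most $LT'q$ of the $q^2$ values of $r$ then violate the claim.

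For (a), apply Lemma \ref{lem:inner}(b) with any other cell as $w'$. It gives $\Ih(x_\beta;s_\beta)\le\eta$ except with probability $L/q^2$. By Pinsker's inequality, the joint type of $(x_\beta,s_\beta)$ is then within $\sqrt{2\eta}$ of $P\times Q_\beta$ in $L_1$. By the law of large numbers for the channel noise, with probability $1-o(1)$ the joint type of $(x_\beta,y_\beta)$ is within $2\sqrt\eta$ of $P(x)W_{Q_\beta}(y|x)$. The choice of $\eta$ gives the claim.
\end{proof}

The next lemma is the rateless property. For later use, it allows the jammer to adapt from block to block.

\begin{lemma}\label{lem:list}
Fix $m$ and $B$. Let each $s_\beta$ be any function of the inputs and outputs of the earlier blocks. The probability that
$$\sum_{\beta\in B}I_\beta\ge N(R+8\eps)\quad\text{and}\quad m\notin\Ls(B)$$
is $2^{-\Omega(N)}$.
\end{lemma}

\begin{proof}
Define the depth of block $\beta$ as $d_\beta=\max\{0,\lfloor I_\beta/\eps\rfloor-3\}$. Then $d_\beta\le J$ and $\eps d_\beta\ge I_\beta-4\eps$. Fix a piece $t$. Let $Z_\beta$ indicate the event that the offset of block $\beta$ satisfies $t-d_\beta<c\le t$ and that $\Ih(x_\beta;y_\beta)\ge I_\beta-\eps$.

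Suppose $\beta\in B$, $Z_\beta=1$, and the candidate for the pieces after $t$ is correct. Take $d=t-c+1$, so that $1\le d\le d_\beta$. For this $d$ the receiver freezes the correct values, and
$$\Ih(x_\beta;y_\beta)\ge(d_\beta+2)\eps\ge(d+2)\eps.$$
The transmitted word therefore passes the test. Its layer $v_d$ is $u^{(t)}_\beta$, so $u_\beta^{(t)}\in S_\beta$.

Exactly $d_\beta$ of the $T'$ offsets satisfy $t-d_\beta<c\le t$. By Lemma \ref{lem:block}(a), the conditional mean of $Z_\beta$ given the earlier blocks is at least $d_\beta/T'-o(1)$. By Azuma's inequality, except with probability $2^{-\Omega(N)}$,
$$\sum_{\beta\in B}Z_\beta\ \ge\ \frac1{T'}\Big(\sum_{\beta\in B}d_\beta-N\Big)\ \ge\ \frac1{\eps T'}\Big(\sum_{\beta\in B}I_\beta-5\eps N\Big).$$
If $\sum_{\beta\in B}I_\beta\ge N(R+8\eps)$, the right side is at least $\alpha N$. List recovery then extends the correct candidate by the correct piece. A union bound over the $T$ pieces and downward induction on $t$ finish the proof.
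\end{proof}

Only the sum of the $I_\beta$ matters. A good block delivers its symbol while many layers are still unfrozen, and a poor block waits until more of them have been frozen. The jammer does not know the offsets, so it cannot aim at any one piece.

\subsection{Extension to Unique Decoding}

We now prove Theorem \ref{thm:main}. Split the blocks into $J$ fixed groups $G_1,\dots,G_J$ whose sizes differ by at most one. Let $\Ls_j$ be the list computed from all blocks outside $G_j$, and put
$$\Ls=\Ls_1\cap\dots\cap\Ls_J.$$
For words $x,x',y$ of length $b$, write $\bar\tau(x,x',y)=\frac1b\sum_i\tau(x_i,x_i',y_i)$. For two messages define
$$D_\beta(m,m')=\max_{x\in\C_\beta(m)}\ \min_{x'\in\C_\beta(m')}\bar\tau(x,x',y_\beta),\qquad D(m,m')=\sum_\beta D_\beta(m,m').$$
The receiver outputs a message $\hat m\in\Ls$ with $D(\hat m,m')>0$ for every other $m'\in\Ls$, if there is one. Antisymmetry of $\tau$ and the max-min inequality give $D(m',m)\le-D(m,m')$. So at most one message qualifies, and it suffices to show that the transmitted message $m$ does.

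Fix $m$ and an admissible state sequence. The blocks are then independent.

First, $m$ is in $\Ls$. Removing one group lowers the sum in (\ref{eq:total}) by at most $(N/J+1)\log|\X|\le\eps N+O(1)$. By Lemma \ref{lem:list}, $m$ lies in every $\Ls_j$ except with probability $2^{-\Omega(N)}$.

Next, fix $m'\ne m$ and a block $\beta$. Call the block {\em good for $m'$} if
\begin{equation}\label{eq:good}
\bar\tau(x_\beta,x',y_\beta)\ge\bar\mu-\ell(Q_\beta)-\sigma/4\qquad\text{for all }x'\in\C_\beta(m').
\end{equation}
We claim that this has probability $1-o(1)$. Condition on a word $x_\beta$ that satisfies Lemma \ref{lem:block}(b). For each $x'$, the joint type of $(x_\beta,x',s_\beta)$ is within $\sqrt{2\eta}$ of the product of $P$ and the joint type of $(x',s_\beta)$. Average (\ref{eq:dual}) over the latter type, and recall that $x'$ has type $P$. The mean of $\bar\tau(x_\beta,x',y_\beta)$ over the channel noise is then at least
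$$\bar\mu-\ell(Q_\beta)-\|\tau\|\sqrt{2\eta}\ \ge\ \bar\mu-\ell(Q_\beta)-\sigma/8.$$
By Hoeffding's inequality, it falls more than $\sigma/8$ below its mean with probability at most $\exp(-\sigma^2b/(128\|\tau\|^2))$. There are at most $q^4\le2^{4\eps b/f}$ words $x'$. By the choice of $f$ the union bound is $o(1)$, which proves the claim.

The messages in $\Ls$ are not fixed in advance, and this is where the groups are used. Condition on the outputs of all blocks outside $G_j$. This fixes $\Ls_j$ and leaves the blocks in $G_j$ independent, with unchanged distributions. Put $K=\|\tau\|+\bar\mu$. For each $m'\in\Ls_j\setminus\{m\}$, Hoeffding's inequality shows that, except with probability $2^{-\Omega(N)}$, at most $\sigma N/(4KJ)$ blocks of $G_j$ fail to be good for $m'$. Since $|\Ls_j|=n^{O(1)}$, this holds for all $j$ and all $m'\in\Ls_j\setminus\{m\}$ at once, except with probability $2^{-\Omega(N)}$.

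Now take any $m'\in\Ls\setminus\{m\}$. It belongs to every $\Ls_j$, so at most $\sigma N/(4K)$ blocks in total fail to be good for it. On a good block, $D_\beta(m,m')$ is at least the right side of (\ref{eq:good}), because $x_\beta\in\C_\beta(m)$. On any other block it is at least $-\|\tau\|$, which is lower by at most $K$. Using $\sum_\beta\ell(Q_\beta)\le N\Lambda$, we get
$$D(m,m')\ \ge\ N(\bar\mu-\Lambda-\sigma/4)-\sigma N/4\ =\ \sigma N/2\ >\ 0.$$
So the receiver outputs $m$, except with probability $2^{-\Omega(N)}=2^{-\Omega(n/\log n)}$. Together with the running times in Section \ref{sec:cost}, this proves Theorem \ref{thm:main}. \qed

\subsection{Extension to Delayed Jammers}

Consider the bit-flipping channel $y_i=x_i\oplus s_i$, with at most $pn$ flips. A jammer has {\em delay} $\Delta$ if $s_i$ may depend on the message and on $x_1,\dots,x_{i-\Delta}$. Its memory and computation are unlimited. With no delay, the capacity is zero for $p\ge1/4$ \cite{CJL}. With a delay linear in $n$, random codes achieve $1-H_2(p)$, where $H_2$ is the binary entropy \cite{DJLS10}. Short delays were studied for erasures in \cite{DJLS16}. For bit flips, our code needs only a logarithmic delay.

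\begin{theorem}\label{thm:delay}
Let $0<p<1/2$ and $0<R<1-H_2(p)$. For all large $n$ there is a code of rate at least $R$, with the running times of Theorem \ref{thm:main}, whose error probability is $2^{-\Omega(n/\log n)}$ against every jammer of delay $\Delta=O(\log n)$, where the implied constants depend on $p$ and $R$.
\end{theorem}

\begin{proof}
Use the same code with $P$ uniform, $\ell(s)=s$ and $\Lambda=p$. Here $\Lambda_0(P)=1/2$ and $I(P,\Lambda)=1-H_2(p)$. Take $\Delta=b$; a longer delay only weakens the jammer. After we fix the jammer's own coins, $s_\beta$ depends only on the message and the earlier blocks.

Following \cite{CJL}, the receiver list decodes a prefix and tests on the suffix. For each $k\le N$ and each $m'\in\Ls(\{1,\dots,k\})$ it computes
$$E_k(m')=\sum_{\beta>k}\ \max_{x'\in\C_\beta(m')}\Ih(x';y_\beta).$$
It outputs any such $m'$ with $E_k(m')\ge\eps N$.

Let $k$ be the first index with $\sum_{\beta\le k}I_\beta\ge N(R+8\eps)$. By Lemma \ref{lem:list} and a union bound over all prefixes, $m$ is in the $k$th list except with probability $2^{-\Omega(N)}$. Write $\hat H$ for empirical entropy. We always have
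$$\Ih(x_\beta;y_\beta)=1-\hat H(x_\beta|y_\beta)\ge1-\hat H(s_\beta)=I_\beta.$$
By (\ref{eq:total}), $E_k(m)\ge2\eps N-1\ge\eps N$. So the transmitted message qualifies.

Now fix any $k$ and condition on the first $k$ blocks, which fixes the $k$th list. Let $m'\ne m$ be in it. Since $y_\beta=x_\beta\oplus s_\beta$, every word $x'$ satisfies
$$\Ih(x';y_\beta)\le\Ih(x',s_\beta;y_\beta)\le1-\hat H(x_\beta|x',s_\beta)=\Ih(x_\beta;x',s_\beta).$$
By Lemma \ref{lem:block}(b), each term of $E_k(m')$ is thus at most $\eta\le\eps/4$ with conditional probability $1-o(1)$, given the earlier blocks. Each term is always at most $1$. Azuma's inequality gives $E_k(m')\le\eps N/2$ except with probability $2^{-\Omega(N)}$. A union bound over the $N$ lists and their $n^{O(1)}$ members shows that no other message qualifies.
\end{proof}

The rate cannot be improved, since the jammer can flip bits independently with any probability below $p$.

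\section{Complexity of the Scheme}
\label{sec:cost}

The prime $q$ and the inner code are found by exhaustive search in time $n^{O(1)}$, and $\tau$ does not depend on $n$. The inner code has $2^{O(b)}=n^{O(1)}$ words and is stored as a table. Encoding takes $T$ outer encodings, followed by one polynomial evaluation and one table lookup per block.

Each list $\Ls(B)$ takes a constant number of rounds. In each round, polynomially many candidates are extended by scanning the table and running list recovery. The final tests compare polynomially many messages, using at most $q^8$ pairs of inner words per block. All comparisons can be made exactly, because $\tau$ and $\eps$ are rational and $b\Ih$ is the logarithm of a rational number with $O(b\log b)$ digits.

The degree of these polynomials depends on the channel and grows as $R$ approaches capacity. The scheme is not meant for short block lengths, and we have not simulated it.

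\section{Conclusion}
\label{sec:con}

We have shown that the Csisz\'ar--Narayan capacity can be achieved in polynomial time. Incremental freezing makes the code insensitive to how the jammer spreads its budget, without any shared key. Because the code is rateless, each part of the received word can then be used to test the candidates found from the other parts. We have not treated continuous alphabets or the boundary case $\Lambda^*=\Lambda$. It also remains to find efficient codes with a deterministic encoder under the average error criterion.

\end{document}
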